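# Where the logic of counterfactuals and dependence becomes undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbero and Yang axiomatized the logic of interventionist counterfactuals and functional dependence for variables with finite ranges. We prove that this logic has a complete effective calculus if and only if at most one variable has an infinite range. The obstruction is cyclic dependence: over generalized causal teams, entailment is decidable exactly when the dependencies allowed in the premises form no cycle among the infinite variables. We also prove that implication between disjunctions of two dependence atoms is undecidable, which solves a problem of Fröhlich, Kolaitis and Meier. The same construction shows that coherence of quantifier-free dependence logic is undecidable, which solves a problem of Barlag et al.

## 1. Introduction

A *team* is a set of assignments, or *rows*. It satisfies the dependence atom $\mathrm{dep}(U;Y)$ if any two rows that agree on the variables $U$ agree on $Y$. We write $\mathrm{con}(Y)$ when $U$ is empty. A team satisfies $\varphi\vee\psi$ if it is the union of a team satisfying $\varphi$ and a team satisfying $\psi$ [17]. The language COD of Barbero and Sandu [4] adds interventionist counterfactuals, so that causal dependence and dependence in data can be studied in one logic.

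**Previous results.** Implication between dependence atoms is decidable and is axiomatized by Armstrong's rules [2]. Barbero and Yang [5] gave complete calculi for COD when every range is finite, using rules that enumerate the possible values. Hannula [11] determined the complexity of entailment in propositional dependence logic. Barbero and Galliani [3] proved a satisfiability problem for causal team languages decidable. That result does not decide entailment, because dependence atoms cannot be negated.

Without a bound on the ranges, even the simplest case involving $\vee$ was open. Fröhlich, Kolaitis and Meier [9, Outlook, Problem 3] posed the implication problem for disjunctions of two dependence atoms. The classical undecidability theorems for dependencies [8, 12] do not apply: they use constraints that demand the existence of rows, whereas all our formulas are preserved when rows are deleted.

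A formula is *$k$-coherent* [14] if a team satisfies it whenever all subteams with at most $k$ rows do. It is *coherent* if it is $k$-coherent for some $k$. For quantifier-free formulas, Barlag et al. [6] showed that coherence is equivalent to first-order rewritability and that $k$-coherence is in $\Pi^0_1$. They left decidability open.

**New results.**

**Theorem 1.** *The following problem is $\Pi^0_1$-complete: given a finite set $\Sigma\cup\{\psi\}$ of disjunctions of two dependence atoms, does every team satisfying $\Sigma$ satisfy $\psi$? The same holds for finite teams, and even if every premise has the form $\mathrm{dep}(U;Y)\vee\mathrm{con}(W)$ with $|U|\le2$.*

In particular, no effective calculus derives exactly the inferences that are valid for all choices of finite ranges in [5].

**Theorem 2.** *For formulas built from dependence atoms by $\wedge$ and $\vee$, coherence is undecidable, and so is $k$-coherence for each fixed $k\ge6$.*

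Now fix a *signature* $\sigma$: a finite set of variables, each with range $\{0,\dots,n\}$ or $\mathbb N$. Call a variable *infinite* if its range is $\mathbb N$. Let $D$ be a loopless directed graph on the infinite variables. A set $\Gamma$ of formulas *follows* $D$ if $X\to Y$ is an arrow of $D$ whenever $\mathrm{dep}(U;Y)$ occurs in $\Gamma$, $X\in U$, and both $X$ and $Y$ are infinite.

Let $\mathrm{Ent}(D)$ be the problem of deciding $\Gamma\models\psi$, where $\Gamma$ is a finite set of COD formulas following $D$, and $\psi$ is an arbitrary COD formula.

**Theorem 3.**

1. *Over generalized causal teams, $\mathrm{Ent}(D)$ is decidable if $D$ is acyclic, and $\Pi^0_1$-complete otherwise.*
2. *Over causal teams with a given diagram, it is decidable if $D$, together with the diagram's arrows between infinite variables, is acyclic.*
3. *Over all causal teams, it is decidable if $D$ has no arrows. It is $\Pi^0_1$-complete if $D$ has a cycle, or if $D$ has an arrow and there are at least three infinite variables.*

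Call a calculus *effective* if its derivable finite sequents are recursively enumerable. Taking $D$ complete, and then without arrows, gives the following.

**Corollary 4.** *Under either semantics, COD over $\sigma$ has a sound and complete effective calculus if and only if $\sigma$ has at most one infinite variable. In every signature, validity is decidable, and so is entailment from finitely many premises without dependence atoms.*

## 2. Preliminaries

We use the semantics of [5], allowing infinite ranges.

A *diagram* specifies a set of endogenous variables and the parents $PA_V$ of each, with an acyclic parent relation. The other variables are exogenous. A *model* $(s,F)$ consists of a diagram, a function $F_V$ for each endogenous $V$, and an assignment $s$ with $s(V)=F_V(s(PA_V))$. The intervention $\mathbf X=\mathbf x$ deletes the equations for $\mathbf X$, sets these variables to $\mathbf x$, and recomputes the remaining endogenous variables.

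A *generalized causal team* is a set of models. It is a *causal team* if all its members have the same diagram and functions. Interventions act on teams member by member.

The formulas of COD are
$$\varphi::=X=x\mid\mathrm{dep}(U;Y)\mid\neg\alpha\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathbf X=\mathbf x\mathrel{\Box\!\!\to}\varphi,$$
where $\alpha$ contains no dependence atoms. We assume $Y\notin U$, since the other atoms are tautologies.

A team satisfies $X=x$ if all its members do. It satisfies $\neg\alpha$ if no singleton subteam satisfies $\alpha$. It satisfies a counterfactual if the intervened team satisfies the consequent. Counterfactuals with inconsistent antecedents are always true, and we replace them by tautologies. We abbreviate $\neg\alpha\vee\varphi$ as $\alpha\supset\varphi$. This says that the members satisfying $\alpha$ form a team satisfying $\varphi$.

Fix finitely many formulas. Each subformula occurrence lies under a sequence $I$ of interventions. Let $\mathcal I$ be the finite set of these sequences, including the empty one. The *profile* of a model is the family $p=(s_I)_{I\in\mathcal I}$ of resulting assignments. It is characterized by
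$$s_I(V)=\begin{cases}\text{the last value that $I$ gives to $V$}&\text{if $I$ intervenes on $V$},\\ s_\emptyset(V)&\text{otherwise, if $V$ is exogenous},\\ F_V(s_I(PA_V))&\text{otherwise}.\end{cases}\tag{1}$$

Let $O(\varphi)$ be the set of occurrences of dependence atoms in $\varphi$. For $S\subseteq O(\varphi)$, write $p,S\Vdash\varphi$ if $\varphi$ is classically true when value atoms are evaluated in the appropriate $s_I$ and exactly the occurrences in $S$ count as true. This relation is monotone in $S$. The next lemma is a version of the usual Skolem normal form [17].

**Lemma 5.** *Let $P$ be the set of profiles of a team $T$. The following are equivalent.*

- *(a) $T\models\varphi$.*
- *(b) There are functions $f_o$, for $o\in O(\varphi)$, such that $p,S_f(p)\Vdash\varphi$ for all $p\in P$. Here an occurrence $o$ of $\mathrm{dep}(U;Y)$ under $I$ belongs to $S_f(p)$ iff $s_I(Y)=f_o(s_I(U))$.*
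- *(c) There is a map $S:P\to2^{O(\varphi)}$ such that $p,S(p)\Vdash\varphi$ for all $p$, and the pair $\{s_I,s'_I\}$ satisfies each occurrence $o\in S(p)\cap S(p')$ that lies under $I$.*

*Proof.* The equivalence of (a) and (b) follows by induction on $\varphi$. At a disjunction, witnesses for the two parts can be combined because they concern different occurrences. Conversely, given witnesses, put each member into a part whose disjunct it makes true. The other cases are immediate.

For (b)⇒(c), take $S=S_f$. For (c)⇒(b), the profiles with $o\in S(p)$ define a partial function $f_o$. Extend it arbitrarily and use monotonicity. ∎

We call a map as in (c) a *certificate*. The lemma shows that satisfaction depends only on $P$ and passes to subteams. By propositional compactness applied to (c), a team that fails a formula has a finite subteam that fails it.

A finite countermodel uses only finitely many function values in (1), and the others can be reset to $0$. Such countermodels can be enumerated and checked. Hence **all our entailment problems are in $\Pi^0_1$, and finite and unrestricted entailment agree**.

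Without counterfactuals, a profile is just a row. Every set of rows is a causal team with all variables exogenous. Both causal semantics then give ordinary team entailment.

## 3. Disjunctions of two atoms

The difficulty in Theorem 1 is that there are no constants, and that every premise tolerates exceptions. We use minimality of a countermodel to remove the exceptions.

### 3.1 Describing a finite set without constants

Let $Q$ be a finite set with at least three elements. Introduce a variable $[\pi]$ for each partition $\pi$ of $Q$, and let $q$ be the variable of the partition into singletons. In the intended interpretation, a row is associated with an element of $Q$, and $[\pi]$ records its block.

Let $\mathrm{merge}(B)$ be the partition whose blocks are $B$ and the remaining singletons. Let $\mathrm{split}(i)=\{\{i\},Q\setminus\{i\}\}$. Define two sets of formulas, both true in the intended interpretation.

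- $\Phi_Q$ contains $\mathrm{con}([\{Q\}])$ and all nontrivial atoms $\mathrm{dep}([\pi],[\pi'];[\pi''])$ such that the common refinement of $\pi,\pi'$ refines $\pi''$. We allow $\pi=\pi'$.
- $\Delta_Q$ contains $\mathrm{con}([\pi])\vee\mathrm{con}([\pi])$ for each two-block $\pi$, and $\mathrm{dep}([\mathrm{merge}(B)];q)\vee\mathrm{con}(q)$ for each two-element $B$.

**Lemma 6.** *If a team $R$ satisfies $\Phi_Q\cup\Delta_Q$, there is a map $h:R\to Q$ such that:*

- *(i) $h(s)=h(t)$ iff $s(q)=t(q)$;*
- *(ii) if $s,t$ agree on $[\pi]$, then $h(s),h(t)$ lie in one block of $\pi$;*
- *(iii) the converse of (ii) holds if $q$ takes at least three values.*

*Proof.* Rows that agree on $q$ agree on every $[\pi]$, so we may keep one row for each value of $q$. For distinct rows $s,t$, the atoms $\Phi_Q$ show that the partitions on which they agree are exactly the coarsenings of some partition $\theta_{st}$. This partition is not discrete. Choose a pair $B_{st}$ inside one of its blocks. If there are exactly two rows, map them onto this pair. Fewer rows are trivial.

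Suppose there are at least three rows, and take distinct $r,s,t$. For each two-block $\pi$, two of these rows agree on $[\pi]$. So the graph with edges $B_{rs},B_{st},B_{rt}$ is not bipartite, and is therefore a triangle. Two sides of a triangle determine the third, and our choices were arbitrary. Thus $B_{st}$ was the only possible choice, and $\theta_{st}=\mathrm{merge}(B_{st})$.

Disjoint pairs of rows cannot have the same pair $B$. Indeed, the second disjunct of $\mathrm{dep}([\mathrm{merge}(B)];q)\vee\mathrm{con}(q)$ can absorb only one row.

Fix $r$. The pairs $B_{rs}$ are distinct and pairwise intersecting, so they have a common point or form a triangle. A triangle $B_{rs},B_{rt},B_{ru}$ would give $B_{st}=B_{ru}$, which we have excluded. Let $h(r)$ be the common point, and define $h(s)$ by $B_{rs}=\{h(r),h(s)\}$. Then $B_{st}=\{h(s),h(t)\}$ for all distinct $s,t$, which proves (i)–(iii). ∎

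### 3.2 The reduction

A counter machine has one instruction at each state: an increment, a jump, or a zero test that decrements in its nonzero branch. Halting of two-counter machines started at zero is $\Sigma^0_1$-complete [15].

Given such a machine, increment a third counter after each step, and replace halting by a cycle of jumps. The resulting machine $M$ has an infinite run $C_0,C_1,\dots$, which *repeats* a configuration iff the original machine halts.

By inserting jumps, we may assume that the start state $p_0$ is a jump and is never re-entered. We may also assume that the flow graph is *simple*: it has no loops and at most one arrow between any two states, regardless of direction.

Add two states and an extra triangle of jumps $p_0\to p_1\to p_2\to p_0$. At these three states we admit only configurations with all counters zero. Now $C_0$ has two outgoing transitions, and every other configuration has one.

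Let $\kappa(C)$ record the state of $C$ and, for each counter, its parity and a flag saying whether it is zero. The images under $\kappa$ of all configurations and transitions form a finite, computable, simple directed graph $G=(V,E)$. An edge of $G$ determines the change in each counter.

**Variables and intended rows.** There is one *intended row* for each transition $\tau$ and each endpoint $C$ of $\tau$. The variables, and their values in this row, are as follows.

- The partition variables of $V$ describe $\kappa(C)$. Write $v$ for the discrete one.
- The partition variables of $E$ describe $\kappa(\tau)$. Write $e$ for the discrete one.
- If counter $i$ has value $n$ in $C$, the *counter variables* $a_i^0$ and $a_i^1$ are the even and the odd member of $\{n,n+1\}$.
- For each counter variable $a$ and each $d\in E$, the variable $a_d$ is the pair of values of $a$ and $[\pi_d]$. Here $\pi_d$ is the partition of $V$ that merges just the endpoints of $d$.
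- Finally, $x=C$ and $z=\tau$.

Let $\bar z$ consist of $z$ and the partition variables of $E$. Let $\bar x$ consist of all the other variables. The conclusion is
$$\psi=\mathrm{dep}(\bar x;e)\vee\mathrm{dep}(\bar z;v).$$

An edge *keeps* $a_i^j$ if it leaves counter $i$ unchanged, or changes it between $n$ and $n+1$, in either direction, with $j\equiv n+1\pmod2$. Every edge keeps at least one variable of each counter. The two intended rows of a transition agree on the variables that its edge keeps.

**Premises.** Let $\mathrm{par}_i$ and $\mathrm{zero}_i$ be the partition variables of $V$ for the parity and the zero flag of counter $i$. Let $\Phi$ consist of $\Phi_V$ and all atoms
$$\mathrm{dep}(\mathrm{par}_i,a_i^j;a_i^{1-j}),\qquad\mathrm{dep}(\mathrm{par}_i,a_i^0;\mathrm{zero}_i),\tag{2}$$
$$\mathrm{dep}(a_d;a),\qquad\mathrm{dep}(a_d;[\pi_d]).\tag{3}$$
Let $E_w$ be the set of edges incident with the vertex $w$. The set $\Sigma$ consists of:

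- **(S1)** $\alpha\vee\mathrm{con}(e)$ for $\alpha\in\Phi$, and $\beta\vee\mathrm{con}(v)$ for $\beta\in\Phi_E$;
- **(S2)** the formulas of $\Delta_V\cup\Delta_E$;
- **(S3)** $\mathrm{con}([\mathrm{split}(w)])\vee\mathrm{con}([\mathrm{merge}(E_w)])$ for $w\in V$;
- **(S4)** $\mathrm{dep}(z;a_d)\vee\mathrm{con}([\mathrm{split}(d)])$ whenever $d$ keeps $a$.

All have the form stated in Theorem 1. Every team of intended rows satisfies them. For (S3), put the rows at $w$ in the second part and the others in the first. For (S4), put the rows with edge $d$ in the first part and the others in the second.

Theorem 1 now follows from the next two lemmas.

**Lemma 7.** *If the run repeats, then $\Sigma\not\models\psi$.*

*Proof.* Only finitely many configurations, say $n$, are reachable from $C_0$. They have $n+1$ outgoing transitions. Take the $2n+2$ intended rows of these transitions.

Rows with the same configuration agree on $\bar x$. They differ on $e$, because an endpoint and an edge of $G$ determine the transition. So a subteam satisfying $\mathrm{dep}(\bar x;e)$ has at most $n$ rows.

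The two rows of a transition agree on $\bar z$ and differ on $v$. So a subteam satisfying $\mathrm{dep}(\bar z;v)$ has at most $n+1$ rows. Two such subteams cannot cover $2n+2$ rows. ∎

**Lemma 8.** *If the run does not repeat, then $\Sigma\models\psi$.*

*Proof.* Suppose not, and let $R$ be a minimal finite countermodel. Each row $s$ has an *$\bar x$-partner*: a row that agrees with $s$ on $\bar x$ and differs on $e$. Otherwise we could add $s$ to the first part of a split of $R\setminus\{s\}$. Likewise, $s$ has a *$\bar z$-partner*, which agrees with it on $\bar z$ and differs on $v$.

*Step 1: the atoms $\Phi$ and $\Phi_E$ hold without exceptions.* Consider a split witnessing $\alpha\vee\mathrm{con}(e)$, where $\alpha\in\Phi$. A row and its $\bar x$-partner cannot both lie in the second part. So the first part has the same projection to $\bar x$ as $R$. Since $\alpha$ uses only variables of $\bar x$, it holds in $R$. The argument for $\Phi_E$ is symmetric.

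Lemma 6 now gives maps $\ell:R\to V$ and $\rho:R\to E$.

*Step 2: $\ell(s)$ is an endpoint of $\rho(s)$.* Let $w=\ell(s)$, let $t$ be a $\bar z$-partner of $s$, and split $R$ according to (S3) for $w$. Since $\ell(t)\ne w$, one of $s,t$ has its $\ell$-value in a block of $\mathrm{split}(w)$ that the first part avoids. That row and its $\bar x$-partner both lie in the second part. Their $\rho$-values are distinct and lie in one block of $\mathrm{merge}(E_w)$, which must be $E_w$. Hence $\rho(s)=\rho(t)\in E_w$.

Call $s$ a *tail* or a *head* according as $\ell(s)$ is the source or the target of $\rho(s)$. A *link* is a tail and a head that agree on $\bar z$. The links are exactly the pairs violating $\mathrm{dep}(\bar z;v)$, and every row belongs to one.

At least two edges occur in $R$, each with both endpoints. Since $G$ is simple, at least three vertices occur. Thus Lemma 6(iii) applies to $\ell$.

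*Step 3: the rows of a link with edge $d$ agree on every $a$ that $d$ keeps.* Split $R$ according to (S4) for $d$ and $a$. There is a link with some edge $d'\ne d$. By simplicity its rows differ on $[\pi_d]$, so by (3) they differ on $a_d$. One of them therefore lies in the second part. That part can then contain no row with edge $d$. So the rows with edge $d$ satisfy $\mathrm{dep}(z;a_d)$, and (3) gives the claim.

*Step 4: decoding the counters.* The *$i$-code* of a row $s$ consists of the parity of counter $i$ in $\ell(s)$ and the two entries $s(a_i^0),s(a_i^1)$. By (2), a code occurring in $R$ is determined by its parity and either entry, and it determines the zero flag.

A code of parity $j$ without the zero flag has at most one *predecessor*: a code of parity $1-j$ with the same entry $a_i^j$. Say that a code with the zero flag *denotes* $0$, and that any other code denotes $n+1$ if its predecessor denotes $n$. A code denotes at most one number, and then has that number's parity and zero flag.

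Step 3 gives the following for every link.

- If its edge leaves counter $i$ unchanged, the two codes are equal.
- If its edge increments counter $i$, the tail's code is the predecessor of the head's.
- If its edge decrements counter $i$, the head's code is the predecessor of the tail's.

Say that $s$ *stands at* $C$ if $\ell(s)$ has the state of $C$ and the codes of $s$ denote the counters of $C$. This depends only on $s(\bar x)$, and implies $\ell(s)=\kappa(C)$. If the tail of a link stands at $C$, then its head stands at the result of applying the edge's instruction to $C$. Every row with state $p_0$ stands at $C_0$.

*Step 5: two tails that agree on $\bar x$ and have a state other than $p_0$ have the same edge.* Their common source vertex determines the instruction and its branch. It therefore determines the target state, the target parities and the kept variables. By Steps 3 and 4, the corresponding heads have the same codes, and so the same zero flags. The two edges thus have the same target.

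*Step 6: a split of $R$.* Let $d_0$ be the edge from $\kappa(C_0)$ into the extra triangle. For $j\ge1$, let $d_j=(\kappa(C_{j-1}),\kappa(C_j))$. Let $R_1$ consist of

- the rows that stand at some $C_j$ and have edge $d_j$, and
- the tails that stand at no $C_j$.

The configurations $C_j$ are distinct, so a row stands at $C_j$ for at most one $j$. Together with Step 5, this gives $R_1\models\mathrm{dep}(\bar x;e)$.

Every link meets $R_1$. Indeed, if its tail is outside $R_1$, then the tail stands at some $C_j$ and its edge is not $d_0$. The head then stands at $C_{j+1}$ and has edge $d_{j+1}$, so it lies in $R_1$.

Hence $R\setminus R_1\models\mathrm{dep}(\bar z;v)$. So $R\models\psi$, a contradiction. ∎

### 3.3 Proof of Theorem 2

Every formula $\mathrm{dep}(U;Y)\vee\mathrm{con}(W)$ is $6$-coherent. To see this, take a team that fails it, and choose a pair $s,t$ violating the first atom. Choose another violating pair among the rows with $W\ne s(W)$, and another among those with $W\ne t(W)$. A split of these at most six rows must put $s$ or $t$ in the second part. The corresponding pair then violates the first part.

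Let $\chi=\psi\wedge\bigwedge\Sigma$. If the run does not repeat, then $\chi$ is equivalent to $\bigwedge\Sigma$, and so is $6$-coherent.

Suppose the run repeats. In the team of Lemma 7, replace the extra triangle by a cycle of length $3N$ through $C_0$ that winds $N$ times around it. Give the copies fresh values of $x$ and $z$, and retain all other values. The new team satisfies $\Sigma$, and fails $\psi$ by the same count.

A subteam with fewer than $3N$ rows misses some arc of the long cycle entirely. Delete that arc, and reverse the arcs of the cycle that lead from $C_0$ to the gap. Every vertex now has at most one outgoing arc. Splitting the rows into tails and heads for this orientation witnesses $\psi$. Since $N$ is arbitrary, $\chi$ is not coherent.

Thus $\chi$ is $6$-coherent if the run does not repeat, and is not coherent if it does. ∎

## 4. Two infinite variables suffice for undecidability

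We prove the hardness claims of Theorem 3. We reduce from Post's correspondence problem, which is $\Sigma^0_1$-complete [16]. An instance is a finite list of pairs $(u_i,v_i)$ of nonempty binary words. A solution is a nonempty sequence of indices with $u_{i_1}\cdots u_{i_k}=v_{i_1}\cdots v_{i_k}$.

### 4.1 Markings of graphs

Let the set $\Theta$ of *types* contain the letters $0,1,\#$, three symbols $g_1,g_2,g_3$, and four symbols $f^1,\dots,f^4$ for each $f\in\{\mathsf s,\mathsf t,\mathsf b,\mathsf n_1,\mathsf n_2,\dots\}$. There is one $\mathsf n_i$ for each pair of the instance. We also write $f$ for the word $f^1f^2f^3f^4$.

A *typed graph* is a finite simple bipartite graph with left and right sides and no isolated vertices. Each edge has one type, and edges sharing a vertex have different types. For a word $w$ over $\Theta$, let $a\cdot w$ be the end of the walk from $a$ with types $w$, if it exists. An equation between such terms asserts that both are defined.

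A vertex $a$ *reads* the letter $c$ if $a\cdot g_1g_2c=a\cdot g_3$. It reads at most one letter, because the graph is simple. Write $a\xrightarrow{w}a'$ if the vertices $a,a\cdot\mathsf s,\dots,a\cdot\mathsf s^{|w|-1}$ read the successive letters of $w$, and $a\cdot\mathsf s^{|w|}=a'$. There is an *$i$-step at $a$* if
$$a\cdot\mathsf t\xrightarrow{u_i}a\cdot\mathsf n_i\mathsf t\qquad\text{and}\qquad a\cdot\mathsf b\xrightarrow{v_i}a\cdot\mathsf n_i\mathsf b.$$
A *marking* is a set of vertices obeying these rules:

- **(M1)** If there is an $i$-step at $a$ and $a\cdot\mathsf t=a\cdot\mathsf b$, then $a\cdot\mathsf n_i$ is marked.
- **(M2)** If there is an $i$-step at $a$ and $a$ is marked, then $a\cdot\mathsf n_i$ is marked.
- **(M3)** If $a\cdot\mathsf t$ and $a\cdot\mathsf b$ both read $\#$, then $a$ is unmarked.

**Lemma 9.** *If the instance has no solution, every typed graph has a marking. If it has a solution, there is a typed graph $H$ without a marking in which the endpoints of each edge have only that edge's type in common.*

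*Proof.* Take the least set closed under (M1) and (M2). For each of its members $a$, there are a vertex $y$ and a nonempty sequence of indices with
$$y\xrightarrow{u_{i_1}\cdots u_{i_k}}a\cdot\mathsf t,\qquad y\xrightarrow{v_{i_1}\cdots v_{i_k}}a\cdot\mathsf b.$$
If (M3) fails at $a$, both words are the sequence read along $y,y\cdot\mathsf s,\dots$ before the first $\#$. This gives a solution.

Conversely, let $i_1,\dots,i_k$ be a solution with common word $w$. Take left vertices $y_0,\dots,y_{|w|}$ and $a_0,\dots,a_k$. Add the following, with fresh inner vertices:

- an $\mathsf s$-path from $y_j$ to $y_{j+1}$;
- an $\mathsf n_{i_j}$-path from $a_{j-1}$ to $a_j$;
- a $\mathsf t$-path from $a_j$ to $y_{|u_{i_1}\cdots u_{i_j}|}$, and a $\mathsf b$-path from $a_j$ to $y_{|v_{i_1}\cdots v_{i_j}|}$;
- a four-cycle that makes $y_j$ read letter $j+1$ of $w\#$.

The words are nonempty, so no type occurs twice at a vertex. All added paths and cycles have length four, which gives bipartiteness and the condition on common types. Rules (M1) and (M2) force $a_k$ to be marked, contrary to (M3). ∎

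### 4.2 From markings to edge colourings

We make the equations in the rules locally checkable. The use of bounded degree for this purpose is in the spirit of Häggkvist and Hell [10].

Let $r$ bound the lengths of all words over $\Theta$ used in the rules. A *label* is a mark bit together with one of $(|\Theta|+1)^{2r}$ names. A *view* assigns a label or $\bot$ to each word of length at most $r$, and assigns a label to the empty word.

In each rule, replace the equations between vertices by equations between their names. Call a view *good* if it obeys every such rule whose words all have labels. In a labelled graph, the view of $a$ assigns to $w$ the label of $a\cdot w$, or $\bot$ if the walk does not exist.

A typed graph has a marking iff it has a labelling in which all views are good. In one direction, choose names greedily so that distinct vertices within distance $2r$ have different names. In the other, note that equations occur only as hypotheses, and equal vertices have equal names.

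Let $K$ be the finite set of *colours* $(\tau,\alpha,\beta)$, where $\tau\in\Theta$ and $\alpha,\beta$ are good views with
$$\alpha(\tau w)=\beta(w),\qquad\beta(\tau w)=\alpha(w)\qquad(|w|<r).\tag{4}$$
Let $K_\tau$ be the set of colours with first component $\tau$. An edge colouring is *admissible* if each edge of type $\tau$ gets a colour in $K_\tau$, the edges at each left vertex share their $\alpha$, and the edges at each right vertex share their $\beta$.

**Lemma 10.** *A typed graph has a marking iff it has an admissible colouring.*

*Proof.* Given a labelling with good views, colour each edge by its type and the views of its endpoints.

Conversely, an admissible colouring attaches a good view $\alpha_a$ to each vertex $a$. Label $a$ by the value of $\alpha_a$ at the empty word. By (4) and induction on $w$, the label of $a\cdot w$ is $\alpha_a(w)$ whenever the walk exists and $|w|\le r$. So the actual view of $a$ is good. ∎

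### 4.3 The formulas

Let $X,Y$ be infinite variables. A *left tag* is a type, or a pair of colours with different $\alpha$-components. A *right tag* is a type, or a pair of colours with different $\beta$-components. Identify the tags with $0,\dots,m-1$, and regard numbers $\ge m$ as vertices.

We read a row $(x,y)$ with $x,y\ge m$ as an edge. A row $(x,L)$ with $x\ge m$ and $L$ a left tag says that the left vertex $x$ *carries* $L$. Rows $(L,y)$ do the same on the right.

These conditions are expressed by Boolean combinations of value atoms, which we call $\mathrm{edge}$, $\mathrm{left}_L$ and $\mathrm{right}_L$. The last two are contradictions if $L$ is not a tag for that side. Put
$$\mathrm{tag}_L=\mathrm{left}_L\vee\mathrm{right}_L,\qquad\mathrm{junk}=\neg\Big(\mathrm{edge}\vee\bigvee_L\mathrm{tag}_L\Big),$$
$$B_L=\big((\mathrm{edge}\vee\mathrm{left}_L)\supset\mathrm{dep}(X;Y)\big)\wedge\big((\mathrm{edge}\vee\mathrm{right}_L)\supset\mathrm{dep}(Y;X)\big).$$
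A team satisfies $B_L$ iff its edges form a matching that avoids every vertex carrying $L$ in that team. With $L\ni k$ ranging over the pair tags that contain the colour $k$, define
$$\theta_k=\Big(\mathrm{edge}\vee\bigvee_{L\ni k}\mathrm{tag}_L\Big)\wedge\bigwedge_{L\ni k}B_L,$$
$$\varphi=\neg\Big(\mathrm{edge}\vee\bigvee_{\tau\in\Theta}\mathrm{tag}_\tau\Big)\vee\bigvee_{\tau\in\Theta}\big((\mathrm{edge}\vee\mathrm{tag}_\tau)\wedge B_\tau\big),$$
$$\psi=\mathrm{junk}\vee\bigvee_{\tau\in\Theta}\Big(B_\tau\wedge\Big(\mathrm{tag}_\tau\vee\bigvee_{k\in K_\tau}\theta_k\Big)\Big).$$

In either formula, a row with tag $\tau$ must go into the part indexed by $\tau$, where it excludes edges at its vertex. In $\psi$, a row with tag $\{k,k'\}$ must go into $\theta_k$ or $\theta_{k'}$, with the same effect. Different tag rows never conflict. So, for finite teams $T$:

- $T\models\varphi$ iff its edges can be made a typed graph in which no vertex carrying $\tau$ has an edge of type $\tau$.
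- $T\models\psi$ iff its edges can be coloured by $K$ so that the first components give such a typing, and no vertex carrying $\{k,k'\}$ has edges of both colours.

**Lemma 11.** *$\varphi\models\psi$ iff the instance has no solution.*

*Proof.* Suppose there is no solution, and let a finite team satisfy $\varphi$. By Lemmas 9 and 10, its typed graph has an admissible colouring. This colouring respects all pair tags, so the team satisfies $\psi$.

Suppose there is a solution. Encode the graph $H$ of Lemma 9 as a team $T_H$. Let each vertex carry all pair tags for its side, and all types that do not occur at it. Then $T_H\models\varphi$.

In a colouring witnessing $\psi$, each edge must get a type that occurs in $H$ at both its endpoints. This is its original type. The pair tags then make the colouring admissible, which is impossible. ∎

### 4.4 Hardness in Theorem 3

Suppose $D$ contains a cycle $X\to Y\to Z_1\to\dots\to Z_j\to X$, with $j\ge0$. In $\varphi$, replace $\mathrm{dep}(Y;X)$ by the conjunction of the atoms along the path from $Y$ to $X$. The new premise follows $D$ and implies $\varphi$. It holds in $T_H$ if we set each $Z_i$ equal to $Y$. Lemma 11 gives hardness under both semantics.

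Now consider causal teams. Suppose $D$ contains $Y\to X$, and $W$ is a third infinite variable. Let $\mathbf Z$ list all variables other than $X,Y$. Let $\varphi'$ be the conjunction of

- $\varphi$ with each $\mathrm{dep}(X;Y)$ replaced by $\mathrm{con}(W)$;
- $V=0$ for every $V\notin\{X,Y,W\}$;
- $(\mathbf Z=\mathbf 0\wedge X=c)\mathrel{\Box\!\!\to}Y=c$ for $c=0,1$.

This formula follows $D$. In a nonempty causal team satisfying it, the counterfactuals force $Y$ to be endogenous. All members share $F_Y$, so $\mathrm{dep}(X,W;Y)$ holds. Thus $\mathrm{con}(W)$ implies $\mathrm{dep}(X;Y)$ in every subteam, and $\varphi'\models\varphi$ over causal teams.

If the instance has a solution, extend $T_H$ as follows. Set $W=\tau+1$ on edges of type $\tau$ and on left tag rows with tag $\tau$. Give every other row its own value of $W$ above $m$, and set the remaining variables to $0$.

Then $X,W$ determine $Y$. Extend this function to $F_Y$ with $F_Y(x,0)=x$, and make all other variables exogenous. The resulting causal team satisfies $\varphi'$ and fails $\psi$. Hence $\varphi'\models\psi$ iff the instance has no solution. ∎

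## 5. Acyclic premises are decidable

We show that a valid entailment has a certificate given by a finite rule. Using Ramsey theory to obtain such rules follows the method of Bodirsky, Pinsker and Tsankov [7]. We need one published result.

**Ramsey theorem for finite models** (Hubička and Nešetřil [13]). *Consider finite linearly ordered structures in a language of relations and partial functions. Embeddings preserve and reflect the order, the relations and the domains of the functions, and commute with the functions. For all such $A,B$ and every $k$, there is such a $C$ with the following property. For every $k$-colouring of the copies of $A$ in $C$, there is a copy of $B$ in which all copies of $A$ have the same colour.*

Let $\varphi=\bigwedge\Gamma$. We treat two cases together: generalized teams with $D$ acyclic, and causal teams with a fixed diagram as in Theorem 3(2). Call a value *named* if it is $0$, occurs in $\varphi$ or $\psi$, or is a value of a finite-range variable.

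**Algebras.** An *algebra* $\mathfrak A$ has a finite sort $A_V\subseteq\mathrm{Ran}(V)$ for each variable $V$, containing the named values of $V$ as constants. It has a total operation $f_o:\prod_{X\in U}A_X\to A_Y$ for each occurrence $o$ of $\mathrm{dep}(U;Y)$ in $\varphi$. In the causal case it also has operations $F_V$ for the given diagram.

Let $P(\mathfrak A)$ be the set of families $p=(s_I)_{I\in\mathcal I}$ with entries in $\mathfrak A$ such that $p,S_f(p)\Vdash\varphi$, and

- in the causal case, $p$ satisfies (1) for the operations $F_V$ of $\mathfrak A$;
- in the generalized case, $p$ is the profile of some model.

The last condition is decidable: try each diagram, and check that (1) prescribes function values consistently. In both cases, membership of $p$ depends only on the subalgebra $\langle p\rangle$ generated by its entries, up to isomorphism with $p$ distinguished.

Every finite set of values generates a subalgebra of computably bounded size, even when the operations are defined on the full ranges. Indeed, order the infinite variables topologically. The operations into each such sort take arguments only from earlier sorts and finite-range sorts, so the sizes can be bounded one after another. Let $b$ be the resulting bound for the entries of two profiles.

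We claim that
$$\varphi\models\psi\quad\Longleftrightarrow\quad P(\mathfrak A)\text{ has a certificate for }\psi\text{, for every algebra }\mathfrak A.\tag{5}$$
For the forward direction, extend the operations by $0$ to the full ranges. By Lemma 5, $P(\mathfrak A)$ is then the set of profiles of a team of the required kind that satisfies $\varphi$.

For the converse, take a finite countermodel, together with functions $f_o$ witnessing $\varphi$. Its profiles generate a finite algebra $\mathfrak A$ and belong to $P(\mathfrak A)$. So $P(\mathfrak A)$ has no certificate for $\psi$.

**Rules.** The *core* of an algebra is the subalgebra generated by the constants. An *ordered algebra* also has a linear order on its elements outside the core, with the sorts regarded as disjoint. The *shape* of $p$ is the isomorphism type of the ordered algebra $\langle p\rangle$ with $p$ distinguished. There are finitely many shapes, and they can be listed.

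A *rule* assigns a subset of $O(\psi)$ to each shape. It is *sound* if it gives a certificate for $\psi$ on $P(\mathfrak A)$ for every ordered algebra $\mathfrak A$ of size at most $b$. The existence of a sound rule can be decided by finite search.

**Lemma 12.** *$\varphi\models\psi$ iff there is a sound rule.*

*Proof.* Each condition on a certificate involves at most two profiles, and these lie in a subalgebra of size at most $b$. So a sound rule gives a certificate on every ordered algebra, and (5) yields $\varphi\models\psi$.

Conversely, assume $\varphi\models\psi$. A shape determines its core up to isomorphism, so we can define the rule separately for each core $\mathfrak K$.

Take one copy of each ordered algebra of size at most $b$ with core $\mathfrak K$, disjoint outside $\mathfrak K$. Form their union, concatenate the orders, and set all missing operation values to $0$. Call the result $\mathfrak B$. It suffices to find a certificate on $P(\mathfrak B)$ that depends only on shapes.

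Encode an ordered algebra $\mathfrak A$ with core $\mathfrak K$ by an ordered structure $\mathfrak A^\circ$ on its non-core elements. Unary relations record the sorts. For each operation, and each substitution of core elements for a proper subset of its arguments, include

- a partial function recording the values outside the core, and
- for each core element $c$, a relation recording where the value is $c$.

Embeddings of these structures correspond exactly to embeddings of the ordered algebras.

Apply the Ramsey theorem successively, once for each shape occurring in $P(\mathfrak B)$. We obtain a finite ordered structure $C$ with this property: if for each shape the copies of $\langle p\rangle^\circ$ are coloured by subsets of $O(\psi)$, then all these colourings are constant on some one copy of $\mathfrak B^\circ$. Shapes with $\langle p\rangle^\circ$ empty have only one realization and can be ignored.

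Discard the elements, relation tuples and function values of $C$ that lie in no copy of $\mathfrak B^\circ$, retaining the order on the remaining elements. Copies are substructures, so they agree on overlaps. Restore $\mathfrak K$, and set all missing operation values to $0$. This gives an ordered algebra $\mathfrak C$ in which each of those copies is a copy of $\mathfrak B$.

By (5), $P(\mathfrak C)$ has a certificate $S$. A copy of $\langle p\rangle^\circ$ inside a copy of $\mathfrak B^\circ$ determines exactly one profile $p'\in P(\mathfrak C)$ of the shape of $p$, since finite ordered structures are rigid. Colour this copy by $S(p')$, and colour all other copies arbitrarily.

By the choice of $C$, there is a copy of $\mathfrak B$ on whose profiles $S$ depends only on the shape. Its restriction is the required certificate. ∎

This proves the decidability claims in parts 1 and 2 of Theorem 3. If $D$ has no arrows, part 2 applies to each of the finitely many diagrams, which gives the decidability claim in part 3. Together with Section 4, this proves Theorem 3 and Corollary 4.

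## 6. Concluding remarks

Theorem 1 and Lemma 11 use no counterfactuals, and their countermodels have no endogenous variables. They therefore also rule out complete effective calculi, with two or more infinite variables, for the extensions proposed in [5]. These include cyclic models, might-counterfactuals, complex antecedents, and independence or inclusion atoms. The only requirement is that counterfactual-free COD formulas keep their meaning.

Two boundary cases remain open. One is Theorem 1 with all atoms unary. The other is $\mathrm{Ent}(D)$ over all causal teams when there are exactly two infinite variables and $D$ has exactly one arrow.
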